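\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\K}{\mathbb{K}}
\newcommand{\dd}{\Downarrow}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\begin{document}

\title{\bf The two commuting operators of a\\ tridiagonal pair: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A,A^*$ be a tridiagonal pair of diameter $d\geq 1$ over any field.
Bockting-Conrad attached to such a pair two linear transformations $\Delta$
and $\Psi$. She proved that they commute, and that $\Delta^{\pm1}$ are
explicit polynomials of degree $d$ in $\Psi$ when certain scalars
$\vartheta_1,\ldots,\vartheta_d$ are nonzero. We give a short proof of both
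results, including the existence and uniqueness of $\Delta$ and $\Psi$. Write
$\Delta=\Delta_0+\cdots+\Delta_d$, where $\Delta_k$ lowers the first split
decomposition by $k$ steps. Then $\Psi$ is a multiple of $\Delta_1$, and one
induction shows that $\Psi\Delta_k$ and $\Delta_k\Psi$ are the same multiple
of $\Delta_{k+1}$. Both results follow from this relation. The argument is
the same for all fields and all types of tridiagonal pair.
\end{abstract}

\section{Introduction}\label{sec:intro}

We work over an arbitrary field $\K$. Fix a nonzero finite-dimensional
$\K$-vector space $V$, and write $\End(V)$ for its algebra of linear
transformations.

\begin{definition}\label{def:td}\cite[Definition 1.1]{ITT}
Diagonalizable maps $A,A^*\in\End(V)$ form a {\it tridiagonal pair}
({\it TD pair}) if they have no common invariant subspace besides $0$ and
$V$, and their eigenspaces can be listed as $V_0,\ldots,V_d$ and
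$V_0^*,\ldots,V_\delta^*$, respectively, so that for every $i$
\[
A^*V_i\subseteq V_{i-1}+V_i+V_{i+1},\qquad\quad
AV_i^*\subseteq V_{i-1}^*+V_i^*+V_{i+1}^*.
\]
Here and below, a subspace whose index is out of range is $0$.
\end{definition}

Fix a TD pair and such orderings. One has $d=\delta$ \cite[Lemma 4.5]{ITT},
and we assume $d\geq1$. Let $\theta_i$ be the eigenvalue of $A$ on $V_i$, and
put
\[
W_i=V_0^*+V_1^*+\cdots+V_i^*\qquad\quad(0\leq i\leq d).
\]

The results that we prove are due to Bockting-Conrad \cite{BC1}, and they are
as follows. Exactly one $\Delta\in\End(V)$ satisfies
\begin{equation}\label{eq:Dchar}
(\Delta-I)V_i^*\subseteq W_{i-1},\qquad
\Delta(V_i+\cdots+V_d)=V_0+\cdots+V_{d-i}
\end{equation}
for $0\leq i\leq d$. With $\Lambda=(\Delta-I)/(\theta_0-\theta_d)$, exactly
one $\Psi\in\End(V)$ satisfies
\begin{equation}\label{eq:Pchar}
\Psi V_i\subseteq V_{i-1}+V_i+V_{i+1},\qquad
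(\Psi-\Lambda)V_i^*\subseteq W_{i-2}
\end{equation}
for $0\leq i\leq d$. The first main theorem \cite[Theorem 15.1]{BC1} says
that $\Delta\Psi=\Psi\Delta$. For the second, set
\[
\vartheta_i=\sum_{h=0}^{i-1}\frac{\theta_h-\theta_{d-h}}{\theta_0-\theta_d},
\qquad
\tau_i=\prod_{h=0}^{i-1}(x-\theta_h),
\qquad
\eta_i=\prod_{h=0}^{i-1}(x-\theta_{d-h})
\]
for $0\leq i\leq d+1$. The second main theorem \cite[Theorem 17.1]{BC1} says
that if $\vartheta_1,\ldots,\vartheta_d$ are nonzero, then
\begin{equation}\label{eq:main}
\Delta=\sum_{k=0}^d
\frac{\eta_k(\theta_0)}{\vartheta_1\vartheta_2\cdots\vartheta_k}\Psi^k,
\qquad\quad
\Delta^{-1}=\sum_{k=0}^d
\frac{\tau_k(\theta_d)}{\vartheta_1\vartheta_2\cdots\vartheta_k}\Psi^k.
\end{equation}

Let us review the earlier arguments. In \cite{BC1}, the map $\Psi$ is built on
Nomura's refinement \cite{N} of the split decomposition. Both theorems are
then checked on each summand. This uses a formula for the connection
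coefficients between two families of polynomials, identities among certain
scalars $[r,s,t]$, and closed forms for the eigenvalues in four cases. For TD
pairs of $q$-Racah type, \eqref{eq:main} can be recovered from a
factorization of $\Delta$ into $q$-exponentials \cite[Section 7]{BC3}; that
route passes through \cite{BC2} and depends on the commutation theorem of
\cite{BC1}. Terwilliger \cite[Propositions 5.1, 5.2]{T} treats a polynomial
model in which the $\vartheta_i$ are nonzero. He gives a brief derivation of
the analogs of both theorems, assuming that a nonzero map lowering both
$\{\tau_i\}$ and $\{\eta_i\}$ exists. He settles existence by a separate
classification, and credits Vidunas with the case that corresponds to
\eqref{eq:main}.

Our proof takes $\Psi$ to be a normalized homogeneous component of $\Delta$.
A homogeneous lowering map is determined by its commutator with the raising
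map $R$ (Lemma \ref{lem:rigid}), and the commutators of $R$ with the
components $\Delta_k$ can be read off from the definition of $\Delta$ (Lemma
\ref{lem:comm}). The Leibniz rule then gives
\[
\Psi\Delta_k=\Delta_k\Psi=
\frac{\vartheta_{k+1}}{\theta_0-\theta_{d-k}}\,\Delta_{k+1}
\qquad\quad(0\leq k\leq d-1).
\]
Summing this relation gives the first theorem, even when some $\vartheta_i$
vanish. Iterating it gives the second. We need no refined decomposition, no
connection coefficients, and no closed forms. Apart from $d=\delta$, we quote
just two basic facts from \cite{ITT}, both of which are also used in
\cite{BC1}.

Several ingredients have antecedents. Lemma \ref{lem:rigid} extends
\cite[Lemma 5.6]{BC2}, where the case of one-step lowering and $q$-Racah type
is proved from Nomura's refinement and used to characterize $\Psi$. Lemma
\ref{lem:comm} is a componentwise form of \cite[Lemma 9.10]{BC1}. Our
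definition of $\Psi$ is suggested by \cite[Lemma 11.4]{BC1}, and Lemma
\ref{lem:scalar} is a form of \cite[Lemma 13.6]{BC1}. All of these are proved
here directly. The contribution of this paper is the induction in Proposition
\ref{prop:key}, which is patterned on the familiar computation of $[e^k,f]$
for $\mathfrak{sl}_2$.

\section{Preliminaries}\label{sec:prelim}

Reversing the list $V_0,\ldots,V_d$ preserves the conditions of Definition
\ref{def:td}. A superscript $\dd$ marks an object formed from the reversed
list; for instance $\theta_i^\dd=\theta_{d-i}$. The {\it first} and
{\it second split decompositions} consist of the subspaces
\[
U_i=W_i\cap(V_i+\cdots+V_d),\qquad
U_i^\dd=W_i\cap(V_0+\cdots+V_{d-i})\qquad(0\leq i\leq d).
\]
Here are the two facts that we quote. The first is stated for both orderings.

\begin{thm}\label{thm:split}{\rm\cite[Theorem 4.6]{ITT}}
We have $V=\bigoplus_{i=0}^dU_i=\bigoplus_{i=0}^dU_i^\dd$. For
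$0\leq i\leq d$,
\begin{gather}
(A-\theta_iI)U_i\subseteq U_{i+1},\qquad
(A-\theta_{d-i}I)U_i^\dd\subseteq U_{i+1}^\dd,\label{eq:A}\\
U_0+\cdots+U_i=W_i=U_0^\dd+\cdots+U_i^\dd,\label{eq:low}\\
U_i+\cdots+U_d=V_i+\cdots+V_d,\quad\
U_i^\dd+\cdots+U_d^\dd=V_0+\cdots+V_{d-i}.\label{eq:high}
\end{gather}
\end{thm}

\begin{thm}\label{thm:rec}{\rm\cite[Theorem 11.1]{ITT}}
There is $\beta\in\K$ such that
$\theta_{i-2}-\theta_{i+1}=(\beta+1)(\theta_{i-1}-\theta_i)$ for
$2\leq i\leq d-1$. Equivalently, $\theta_{i-1}-\beta\theta_i+\theta_{i+1}$
takes the same value for all $1\leq i\leq d-1$.
\end{thm}

For $d\leq2$ any $\beta$ will do. We write $[X,Y]=XY-YX$.

\section{The raising map $R$}

Keep the notation of Section \ref{sec:prelim}. Let $R\in\End(V)$ act on $U_i$
as $A-\theta_iI$, so that $RU_i\subseteq U_{i+1}$. Say that $X\in\End(V)$
{\it lowers by $k$} if $XU_i\subseteq U_{i-k}$ for all $i$. The first lemma
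is part of \cite[Lemma 6.5]{ITT}; we include its proof.

\begin{lemma}\label{lem:bij}
For $0\leq i\leq d/2$, the map $R^{d-2i}:U_i\to U_{d-i}$ is bijective.
\end{lemma}

\begin{proof}
This map is the restriction of $\prod_{h=i}^{d-i-1}(A-\theta_hI)$. So its
kernel lies in both $W_i$ and $V_0+\cdots+V_{d-i-1}$. These spaces are
$U_0^\dd+\cdots+U_i^\dd$ and $U_{i+1}^\dd+\cdots+U_d^\dd$, so the kernel is
$0$. Also \eqref{eq:low} and \eqref{eq:high} give
$\dim U_i=\dim U_i^\dd=\dim V_{d-i}=\dim U_{d-i}$.
\end{proof}

\begin{lemma}\label{lem:rigid}
If $X$ lowers by some $k\geq1$ and $[X,R]=0$, then $X=0$.
\end{lemma}

\begin{proof}
Otherwise, take the largest $j$ with $XU_j\neq0$, and let $i=\min\{j,d-j\}$.
Then $U_j=R^{j-i}U_i$, trivially if $i=j$ and by Lemma \ref{lem:bij} if
$i=d-j$. Hence $XU_j=R^{j-i}XU_i$, so $XU_i$ is a nonzero subspace of
$U_{i-k}$. In particular $0\leq i-k\leq d/2$, and Lemma \ref{lem:bij} gives
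\[
0\neq R^{d-2i+2k}XU_i=XR^{d-2i+2k}U_i\subseteq XU_{d-i+2k}.
\]
Since $d-i+2k>j$, this contradicts the choice of $j$.
\end{proof}

\section{The linear transformations $\Delta$ and $\Psi$}

By \eqref{eq:low}, both $U_i$ and $U_i^\dd$ are complements of $W_{i-1}$ in
$W_i$. The map $\Delta$ is the natural identification of these complements.

\begin{definition}\label{def:Delta}
Let $\Delta\in\End(V)$ send each $v\in U_i$ $(0\leq i\leq d)$ to the unique
vector of $U_i^\dd$ that is congruent to $v$ modulo $W_{i-1}$.
\end{definition}

It is immediate that
\begin{equation}\label{eq:Dbasic}
\Delta U_i=U_i^\dd,\qquad \Delta^\dd=\Delta^{-1},\qquad
(\Delta^{\pm1}-I)W_i\subseteq W_{i-1}.
\end{equation}

\begin{lemma}
The map $\Delta$ is the only element of $\End(V)$ that satisfies
\eqref{eq:Dchar} for $0\leq i\leq d$.
\end{lemma}

\begin{proof}
It satisfies \eqref{eq:Dchar} by \eqref{eq:high} and \eqref{eq:Dbasic}. Any
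solution $\Delta'$ has $(\Delta'-I)W_i\subseteq W_{i-1}$, and therefore
$\Delta'U_i\subseteq W_i\cap(V_0+\cdots+V_{d-i})=U_i^\dd$. So $\Delta'$ is
the map of Definition \ref{def:Delta}.
\end{proof}

\begin{definition}\label{def:Psi}
Since $\Delta U_i\subseteq U_0+\cdots+U_i$, there is a unique way to write
$\Delta=\Delta_0+\Delta_1+\cdots+\Delta_d$ with $\Delta_k$ lowering by $k$.
Note that $\Delta_0=I$. Put
\[
\Psi=\frac{\Delta_1}{\theta_0-\theta_d}.
\]
\end{definition}

In Section \ref{sec:char} we check that this is the map $\Psi$ of the
Introduction.

\begin{lemma}\label{lem:comm}
For $0\leq k\leq d-1$ and $k\leq i\leq d$,
\[
[\Delta_{k+1},R]=(\theta_{i-k}-\theta_{d-i})\Delta_k\qquad\text{on }U_i.
\]
In particular, for $0\leq i\leq d$,
\begin{equation}\label{eq:PR}
[\Psi,R]=(\vartheta_{i+1}-\vartheta_i)I\qquad\text{on }U_i.
\end{equation}
\end{lemma}

\begin{proof}
Let $v\in U_i$. We claim that
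\begin{equation}\label{eq:DR}
\Delta Rv=(A-\theta_{d-i}I)\Delta v.
\end{equation}
By \eqref{eq:A}, the right side lies in $U_{i+1}^\dd$ and $Rv\in U_{i+1}$.
So both sides vanish if $i=d$. If $i<d$, the right side differs from $Rv$ by
\[
(A-\theta_{d-i}I)(\Delta v-v)+(\theta_i-\theta_{d-i})v,
\]
which is in $W_i$ because $AW_{i-1}\subseteq W_i$. Thus \eqref{eq:DR} holds
by Definition \ref{def:Delta}. Its component in $U_{i-k}$ reads
\[
\Delta_{k+1}Rv=R\Delta_{k+1}v+(\theta_{i-k}-\theta_{d-i})\Delta_kv.
\]
This is the first assertion, and the case $k=0$ gives \eqref{eq:PR}.
\end{proof}

\section{The scalars $c_k$}

We will need one identity among the eigenvalues. Put
\[
c_k=\frac{\vartheta_{k+1}}{\theta_0-\theta_{d-k}}
\qquad\quad(0\leq k\leq d-1).
\]

\begin{lemma}\label{lem:scalar}
For $0\leq k\leq d-1$ and $k\leq i\leq d$,
\[
c_k(\theta_{i-k}-\theta_{d-i})=\vartheta_{i+1}-\vartheta_{i-k}.
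\]
\end{lemma}

\begin{proof}
Let $n=d-k$ and $m=\lfloor(n-1)/2\rfloor$. For $c\in\K$ and $0\leq j\leq n$
set
\begin{align*}
y_j&=\frac{\theta_j+\theta_{j+1}+\cdots+\theta_{j+k}}{\theta_0-\theta_d}
-c\,\theta_j,\\
z_j&=y_j-y_{n-j}=\vartheta_{j+k+1}-\vartheta_j-c(\theta_j-\theta_{n-j}).
\end{align*}
As $\theta_m\neq\theta_{n-m}$, we may choose $c$ so that $z_m=0$. Then
$z_{m+1}=0$ too, because $m+1$ is either $n-m$ or $n/2$. By Theorem
\ref{thm:rec}, $y_{j-1}-\beta y_j+y_{j+1}$ is constant for $1\leq j\leq n-1$.
Hence $z_{j-1}-\beta z_j+z_{j+1}=0$ for these $j$. Since two consecutive
terms vanish, every $z_j$ vanishes. Now $z_0=0$ says that $c=c_k$, and
$z_{i-k}=0$ is the required identity.
\end{proof}

\section{Commutativity of $\Delta$ and $\Psi$}

With $\Delta_k$ and $\Psi$ as in Definition \ref{def:Psi}, we can now prove
the relation from which both main theorems follow.

\begin{prop}\label{prop:key}
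For $0\leq k\leq d-1$ we have $\Psi\Delta_k=\Delta_k\Psi=c_k\Delta_{k+1}$.
\end{prop}

\begin{proof}
Induct on $k$. The case $k=0$ is the definition of $\Psi$, since
$\vartheta_1=1$. Let $k\geq1$. All three maps lower by $k+1$, so by Lemma
\ref{lem:rigid} it is enough to show that they have the same commutator with
$R$. These commutators lower by $k$, so they vanish on $U_i$ for $i<k$.

Let $k\leq i\leq d$. Using in turn Lemma \ref{lem:comm}, the induction
hypothesis, and Lemma \ref{lem:scalar}, we find that on $U_i$
\begin{align*}
\Psi[\Delta_k,R]&=(\theta_{i-k+1}-\theta_{d-i})\Psi\Delta_{k-1}
=(\vartheta_{i+1}-\vartheta_{i-k+1})\Delta_k,\\
[\Delta_k,R]\Psi&=(\theta_{i-k}-\theta_{d-i+1})\Delta_{k-1}\Psi
=(\vartheta_i-\vartheta_{i-k})\Delta_k.
\end{align*}
Here the lemmas are applied with indices $(k-1,i)$ in the first line and
$(k-1,i-1)$ in the second. By \eqref{eq:PR}, on $U_i$ we also have
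\[
[\Psi,R]\Delta_k=(\vartheta_{i-k+1}-\vartheta_{i-k})\Delta_k,\qquad
\Delta_k[\Psi,R]=(\vartheta_{i+1}-\vartheta_i)\Delta_k.
\]
The Leibniz rule $[XY,R]=X[Y,R]+[X,R]Y$ now gives
\[
[\Psi\Delta_k,R]=[\Delta_k\Psi,R]
=(\vartheta_{i+1}-\vartheta_{i-k})\Delta_k\qquad\text{on }U_i.
\]
By Lemmas \ref{lem:comm} and \ref{lem:scalar}, this is also the action of
$[c_k\Delta_{k+1},R]$ on $U_i$.
\end{proof}

\begin{thm}\label{thm:commute}
For every TD pair of diameter $d\geq1$ we have $\Delta\Psi=\Psi\Delta$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:key}, $\Psi$ commutes with
$\Delta_0,\ldots,\Delta_{d-1}$. Both $\Psi\Delta_d$ and $\Delta_d\Psi$ lower
by $d+1$, so both are zero.
\end{proof}

\section{The identification of $\Psi$}\label{sec:char}

We now match the map of Definition \ref{def:Psi} with the one in \cite{BC1}.

\begin{lemma}\label{lem:Pchar}
The map $\Psi$ is the only element of $\End(V)$ that satisfies
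\eqref{eq:Pchar} for $0\leq i\leq d$.
\end{lemma}

\begin{proof}
We have $\Psi U_i\subseteq U_{i-1}$, and Theorem \ref{thm:commute} gives
\[
\Psi U_i^\dd=\Psi\Delta U_i=\Delta\Psi U_i\subseteq U_{i-1}^\dd.
\]
So by \eqref{eq:high}, $\Psi V_i$ lies in both $V_{i-1}+\cdots+V_d$ and
$V_0+\cdots+V_{i+1}$. This gives the first condition in \eqref{eq:Pchar}. The
second holds by \eqref{eq:low}, because
$\Lambda-\Psi=(\Delta_2+\cdots+\Delta_d)/(\theta_0-\theta_d)$.

Let $X$ be the difference of two solutions. The first condition and
\eqref{eq:high} give $XU_i\subseteq U_{i-1}+\cdots+U_d$. The second condition
and \eqref{eq:low} give $XU_i\subseteq U_0+\cdots+U_{i-2}$. Hence $X=0$.
\end{proof}

\begin{cor}\label{cor:sym}
We have $\Psi^\dd=\Psi$.
\end{cor}

\begin{proof}
By \eqref{eq:Dbasic},
$\Lambda^\dd=(\Delta^{-1}-I)/(\theta_d-\theta_0)=\Delta^{-1}\Lambda$. So
$\Lambda^\dd-\Lambda=(\Delta^{-1}-I)\Lambda$ sends $W_i$ into $W_{i-2}$.
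Therefore the conditions \eqref{eq:Pchar} are the same for both orderings,
and Lemma \ref{lem:Pchar} applies.
\end{proof}

\begin{note}
In \cite[Lemma 11.1]{BC1}, $\Psi$ is first introduced in another way: it is
the map such that $\Psi v=0$ and
$\Psi R^{j-i}v=(\vartheta_j-\vartheta_i)R^{j-i-1}v$ whenever
$0\leq i\leq d/2$, $v\in U_i\cap U_i^\dd$ and $i<j\leq d-i$. Our $\Psi$ has
these properties. Indeed $\Delta v=v$ by Definition \ref{def:Delta}, so
$\Psi v=0$, and the other equation follows from \eqref{eq:PR} by induction
on $j$.
\end{note}

\section{The maps $\Delta^{\pm1}$ as polynomials in $\Psi$}

The second main theorem comes from iterating Proposition \ref{prop:key}.

\begin{thm}\label{thm:poly}
If $\vartheta_1,\ldots,\vartheta_d$ are nonzero, then both equations in
\eqref{eq:main} hold. The two polynomials in $\Psi$ have degree $d$.
\end{thm}

\begin{proof}
Proposition \ref{prop:key} and $\Delta_0=I$ give
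\begin{equation}\label{eq:power}
\Psi^k=c_0c_1\cdots c_{k-1}\Delta_k
=\frac{\vartheta_1\vartheta_2\cdots\vartheta_k}{\eta_k(\theta_0)}\,\Delta_k
\qquad\quad(0\leq k\leq d).
\end{equation}
Solve for $\Delta_k$ and sum over $k$ to get the formula for $\Delta$. For
the reversed ordering this becomes the formula for $\Delta^{-1}$, because
$\Delta^\dd=\Delta^{-1}$, $\Psi^\dd=\Psi$, $\vartheta_k^\dd=\vartheta_k$ and
$\eta_k^\dd(\theta_0^\dd)=\tau_k(\theta_d)$. The leading coefficients are
nonzero since the $\theta_i$ are distinct.
\end{proof}

\section{Comments}

Both theorems are now proved. We close with two remarks on the hypothesis of
Theorem \ref{thm:poly}.

First, it cannot be weakened. Lemma \ref{lem:comm} with $i=k$ gives
$\Delta_{k+1}R=(\theta_0-\theta_{d-k})\Delta_k$ on $U_k$. So for
$0\leq k\leq d$ the map $\Delta_kR^k$ acts on $U_0=V_0^*$ as
$\eta_k(\theta_0)I$, and $\Delta_k\neq0$. Equation \eqref{eq:power} holds
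without any hypothesis. If $\vartheta_k=0$ with $1\leq k\leq d$, it gives
$\Psi^k=0$. Then $\Delta_k$ is not a multiple of $\Psi^k$, so $\Delta$ is not
a polynomial in $\Psi$.

Second, \cite{BC1} expresses the hypothesis in terms of $\beta$, using closed
forms. The same translation can be made from Lemma \ref{lem:scalar}. For
$d\leq2$ there is nothing to do, since $\vartheta_1=\vartheta_d=1$.

\begin{lemma}
Let $d\geq3$. One of $\vartheta_1,\ldots,\vartheta_d$ vanishes if and only if
$d$ is odd and $\beta=-2$.
\end{lemma}

\begin{proof}
Let $1\leq\ell\leq d$ and $j=\lfloor(d-\ell)/2\rfloor$. By Lemma
\ref{lem:scalar} with $k=\ell-1$ and $i=j+k$, we have $\vartheta_\ell=0$
exactly when $s=(\theta_0-\theta_d)(\vartheta_{j+\ell}-\vartheta_j)$ is zero.
If $d-\ell$ is even then $s=\theta_j-\theta_{d-j}\neq0$. The definition of
$\vartheta_\ell$ gives $\vartheta_\ell=\vartheta_{d+1-\ell}$, so only the
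case $d=2p+1$, $\ell=2r$ remains. There $s=a_r$, where for $0\leq h\leq p$ we
put
\[
a_h=\theta_{p-h}+\theta_{p-h+1}-\theta_{p+h}-\theta_{p+h+1},\qquad
b_h=\theta_{p-h}-\theta_{p+h}.
\]
Both sequences vanish at $h=0$ and satisfy $x_{h-1}-\beta x_h+x_{h+1}=0$, so
$a_r=a_1b_r/b_1$. Finally $b_r\neq0$, and
$a_1=(\beta+2)(\theta_p-\theta_{p+1})$ by Theorem \ref{thm:rec}.
\end{proof}

In characteristic $2$ the condition $\beta=-2$ reads $\beta=0$. It then forces
$d=3$, since $d\geq4$ would give $\theta_0+\theta_2=\theta_2+\theta_4$. So
the excluded cases are precisely the two listed in \cite{BC1}.

\end{document}
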